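\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
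\newcommand{\bD}{\mathbf{D}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The critical Sobolev exponent in homogenization]{Homogenization of hyperbolic equations with periodic coefficients: the critical Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA_\eps$ be a selfadjoint strongly elliptic second order operator in $L_2(\R^d;\CC^n)$ with periodic coefficients depending on $\bx/\eps$. The homogenization error for $\cos(\tau\cA_\eps^{1/2})$ is known to be $O(\eps)$ in the $(H^2\to L_2)$-norm, and in the $(H^{3/2}\to L_2)$-norm under additional spectral conditions. We find the optimal Sobolev index with no additional conditions. Every operator has a rational exponent $\sigma\in[1,2]$ such that, for $0\le s\le\sigma$ and $|\tau|\ge1$, the error in the $(H^s\to L_2)$-norm is at most of order $\min\{1,\eps|\tau|^{\sigma-1}\}^{s/\sigma}$, and this order is exact. For $d\ge2$ every rational number in $[1,2]$ is the exponent of a system with real coefficients. In particular, the known condition that separates the eigenvalues of the spectral germ cannot be dropped from the $H^{3/2}$-estimate. We replace it by a necessary and sufficient condition. Applications to acoustics and plane elasticity are given.
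\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with homogenization of periodic differential operators (DOs) in $\R^d$ by the spectral method. We ask how smooth the initial data of a hyperbolic system must be for the homogenization error to be of the order of the period.

\subsection{The class of operators}
We work in $L_2(\R^d;\CC^n)$ with the Birman--Suslina class
\begin{equation}\label{A}
\cA=f(\bx)^*b(\bD)^*g(\bx)b(\bD)f(\bx).
\end{equation}
Here $b(\bD)=\sum_{l=1}^d b_lD_l$, the $b_l$ are constant $(m\times n)$-matrices, and $\operatorname{rank}b(\boldsymbol\xi)=n$ for $0\ne\boldsymbol\xi\in\R^d$. The matrices $g>0$ and $f$ are periodic with respect to a lattice $\Gamma$, and $g^{\pm1},f^{\pm1}\in L_\infty$. Replacing $g,f$ by $g^\eps=g(\cdot/\eps)$, $f^\eps=f(\cdot/\eps)$, we obtain the operator $\cA_\eps$. The effective operator $\cA^0=f_0b(\bD)^*g^0b(\bD)f_0$ has constant coefficients, which are recalled in Section~\ref{s4}. The quantity to be studied is
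\begin{equation}\label{E}
E_s(\eps,\tau)=\bigl\|f^\eps\cos(\tau\cA_\eps^{1/2})(f^\eps)^{-1}-f_0\cos(\tau(\cA^0)^{1/2})f_0^{-1}\bigr\|_{H^s(\R^d)\to L_2(\R^d)}.
\end{equation}
For $f=\one_n$ it is the norm of the difference of the two operator cosines.

\subsection{Operator error estimates for elliptic and parabolic problems}
For $f=\one_n$, Birman and Suslina \cite{BSu1} proved that the resolvents of $\cA_\eps$ and $\cA^0$ differ by $O(\eps)$ in the operator norm in $L_2$. Correctors were added in \cite{BSu2,BSu3}. For parabolic analogs and for another method see the survey \cite{ZhPas}. In these problems the estimate of order $\eps$ holds for all operators in one and the same norm.

\subsection{Operator error estimates for hyperbolic equations}
For the cosine the appropriate norm depends on the operator. The general estimate
\begin{equation}\label{old2}
E_2(\eps,\tau)\le C(1+|\tau|)\eps
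\end{equation}
is due to Birman and Suslina \cite{BSu5}; Meshkova \cite{Me} obtained its counterpart for the operator sine. Further results are stated in terms of the $n$ lowest Bloch eigenvalues of $\cA$. At the quasimomentum $\bk=t\bth$, $\bth\in\Sph$, they have expansions
\[
\lambda_l(t,\bth)=\gamma_l(\bth)t^2+\mu_l(\bth)t^3+\nu_l(\bth)t^4+\dots,\qquad l=1,\dots,n.
\]
The $\gamma_l(\bth)$ are the eigenvalues of a matrix $S(\bth)$, the \emph{spectral germ}. The $\mu_l(\bth)$ are the eigenvalues of the part $N_0(\bth)$ of a matrix $N(\bth)$ that is block diagonal with respect to the eigenspaces of $S(\bth)$. Both $S$ and $N$ are found from the cell problem.

Dorodnyi and Suslina \cite{DSu1,DSu2}, following Suslina's work \cite{Su} on Schr\"odinger-type equations, proved two facts. If $N_0(\bth)\ne0$ for some $\bth$, then $H^2$ in \eqref{old2} cannot be replaced by $H^s$ with $s<2$. If $N_0\equiv0$ and a \emph{separation condition} holds, then $H^2$ can be replaced by $H^{3/2}$. This condition \cite[Conditions 9.3 and 11.3]{DSu1} requires that any two branches $\gamma_l(\bth)$ either never meet on $\Sph$ or correspond to an identically vanishing block of $N(\bth)$. Under the same hypotheses they later proved \cite{DSu3} that
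\begin{equation}\label{old32}
E_{3/2}(\eps,\tau)\le C(1+|\tau|)^{1/2}\eps .
\end{equation}
They also showed that \eqref{old32} is sharp in $s$ and in $\tau$ if some $\nu_l(\bth)\ne0$; see \cite{D} for the Schr\"odinger group. To our knowledge these are the strongest results on \eqref{E}. They leave the optimal index undetermined when $N_0\equiv0$ but the separation condition fails, and when all the $\mu_l$ and $\nu_l$ vanish.

A different line of research extends the time of validity for smooth data by using higher order effective equations; see \cite{DLS,BG,ALR,DGR} and the survey \cite{CL}. Here the effective operator is always $\cA^0$.

\subsection{Main results of the paper}
To every operator \eqref{A} we assign a \emph{rational} number $\sigma=\sigma(\cA)\in[1,2]$, its \emph{critical exponent}. If $\sigma>1$, then
\begin{equation}\label{main}
E_s(\eps,\tau)\asymp\min\{1,\eps|\tau|^{\sigma-1}\}^{s/\sigma},\qquad 0\le s\le\sigma,\quad|\tau|\ge1,\quad0<\eps\le\eps_0
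\end{equation}
(Theorem~\ref{Tmain}). For each fixed $\tau\ne0$ we have $E_s(\eps,\tau)=O(\eps)$ if and only if $s\ge\sigma$. If $\sigma=1$, the upper bound in \eqref{main} holds uniformly in time, and it is exact for $\sup_\tau E_s(\eps,\tau)$ unless the error vanishes identically.

Next, we find all possible exponents (Theorem~\ref{Tvalues}). \emph{For $d\ge2$ they are precisely the rational numbers in $[1,2]$.} Each of them occurs for a system $-\operatorname{div}g(\bx)\nabla$ with real coefficients. For $d=1$ they are $1$ and $1+1/j$, $j\in\mathbb N$.

In the range $3/2\le s\le2$ there is an explicit criterion (Theorem~\ref{Tcrit}): $\sigma\le s$ if and only if
\begin{equation}\label{crit}
|\langle N(\bth)\omega,\omega'\rangle|\le C|\gamma-\gamma'|^{2-s}
\end{equation}
for all $\bth$ and all unit eigenvectors $\omega,\omega'$ of $S(\bth)$, with eigenvalues $\gamma,\gamma'$. It follows that the condition $N_0\equiv0$ alone is equivalent to $\sigma<2$. This condition does not imply \eqref{old32}, nor an estimate of order $\eps$ with any fixed $s<2$. It does imply \eqref{old32} when $n=d=2$, and so the separation condition is superfluous in plane elasticity.

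Two limitations should be mentioned. Our constants depend on the operator and, unlike those in \cite{DSu1,DSu3}, are not explicit. Also, the size $n$ of the systems in our examples grows with the complexity of the fraction $\sigma$. We do not determine which exponents occur for a fixed $n\ge2$, for instance in three-dimensional elasticity.

\subsection{Method}
The scaling transformation and the Floquet--Bloch expansion are used as in \cite{BSu5,DSu1}. They reduce the problem to an analytic $(n\times n)$-matrix $\cM(\bk)$. We do not divide its eigenvalues into fixed groups. Instead, we compare the resolvent of $t^{-2}\cM(t\bth)$ with that of $S(\bth)$ at distance $\eta$ from the spectrum. The classical Bautin ideal argument (see \cite{Y}) shows that finitely many Taylor coefficients in $t$ control this comparison. By the Tarski--Seidenberg theorem these coefficients grow as rational powers of $\eta$. A compactness argument then shows that the cosine has an error of order one at the resulting scale.

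The examples come from a realization theorem for Taylor polynomials of $\cM(\bk)$ (Theorem~\ref{Treal}). The idea of producing a prescribed quadratic form by a high contrast network of springs with auxiliary nodes is taken from \cite{CS,MS,GMO}. We add a convexity argument and Brouwer's theorem, because we need exact Taylor coefficients at a finite contrast.

\subsection{Plan of the paper}
Chapter~1 (Sections 1--3) treats analytic families of matrices. In Chapter~2 (Sections 4, 5) we attach such a family to a periodic DO and construct DOs with a prescribed family. Chapter~3 contains the error estimates (Section~6), the description of the exponents (Section~7), and the applications (Section~8).

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and the norm in $\CC^n$; $|\cdot|$ also denotes the operator norm of a matrix. Next, $\bD=-i\nabla$, and $\Sigma_1,\Sigma_2,\Sigma_3$ are the Pauli matrices. The mean value of a periodic function $\psi$ is $\overline\psi$. Positive constants $c,C$ may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. We put $0^0=1$.

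\section*{Chapter 1. Abstract scheme: analytic families of matrices}

\section{The exponent of a symbol}

\subsection{Symbols}
By a \emph{symbol} we mean an $(n\times n)$-matrix-valued function $\cM(\bk)$ that is holomorphic near $0\in\CC^d$, is Hermitian for real $\bk$, and has the form $\cM=\sum_{j\ge0}M_j$. Here $M_j$ is a homogeneous polynomial of degree $j+2$, and $M_0(\bth)>0$ on $\Sph$. We write $S=M_0$, $N=M_1$, and
\[
M(t,\bth)=t^{-2}\cM(t\bth)=S(\bth)+tN(\bth)+t^2M_2(\bth)+\dots,\qquad\bth\in\Sph .
\]
Fix $t^0,c_0,C_0>0$ such that the series converges uniformly for complex $|t|\le 2t^0$, and $c_0\le M(t,\bth)\le C_0$ for real $|t|\le t^0$. Put $N_0(\bth)=\sum_\gamma P_\gamma N(\bth)P_\gamma$, where $P_\gamma$ runs over the eigenprojections of $S(\bth)$.

\subsection{The resolvent distance}
For Hermitian $(n\times n)$-matrices $A,B$ and $\eta>0$ we put
\[
\rho_\eta(A,B)=\sup_{\operatorname{Im}\zeta=\eta}\eta\,\bigl|(A-\zeta)^{-1}-(B-\zeta)^{-1}\bigr|.
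\]
This is a metric. For unitary $W$ we clearly have
\begin{equation}\label{rho}
\rho_\eta(A,B)\le\min\{2,\eta^{-1}|A-B|\},\qquad\rho_\eta(W^*AW,A)\le2|W-\one_n|.
\end{equation}

\begin{lemma}\label{Lfun}
Suppose that, on an interval containing the spectra of $A$ and $B$, a function $\phi$ is bounded by $K$ and has Lipschitz constant at most $K/\eta$. Then $|\phi(A)-\phi(B)|\le3n^2K\rho_\eta(A,B)$.
\end{lemma}

\begin{proof}
Let $\Pi_\lambda$ and $P_\gamma$ be the eigenprojections of $A$ and $B$. For $\zeta=\gamma+i\eta$,
\[
\eta\bigl|\Pi_\lambda\bigl((A-\zeta)^{-1}-(B-\zeta)^{-1}\bigr)P_\gamma\bigr|=\frac{|\lambda-\gamma|}{|\lambda-\gamma-i\eta|}\,|\Pi_\lambda P_\gamma|.
\]
Hence $\min\{1,|\lambda-\gamma|/\eta\}|\Pi_\lambda P_\gamma|\le\sqrt2\rho_\eta(A,B)$. It remains to write $\phi(A)-\phi(B)=\sum_{\lambda,\gamma}(\phi(\lambda)-\phi(\gamma))\Pi_\lambda P_\gamma$.
\end{proof}

\subsection{The exponent}
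\begin{definition}
A number $a\ge0$ is \emph{admissible} for $\cM$ if, for some $C$,
\begin{equation}\label{adm}
\rho_\eta(M(t,\bth),S(\bth))\le C|t|\eta^{-a},\qquad-t^0\le t\le t^0,\quad\bth\in\Sph,\quad0<\eta\le1 .
\end{equation}
The \emph{exponent} $\alpha=\alpha(\cM)$ is the infimum of the admissible numbers.
\end{definition}

By \eqref{rho}, the choice of $t^0$ is immaterial and $a=1$ is admissible. Again by \eqref{rho}, the exponent is unchanged if $\cM$ is replaced by $W^*\cM W$, where $W(\bk)$ is unitary and real-analytic. The transposed symbol $\cM(-\bk)^{T}$ has the same exponent as $\cM$. The exponent of a direct sum is the largest exponent of the summands.

\begin{proposition}\label{Pup}
If $a$ is admissible, then for $T\in\R$ and real $0<|\bk|\le t^0$ we have
\begin{gather}
|\cos(T\cM(\bk)^{1/2})-\cos(TS(\bk)^{1/2})|\le C|\bk|(1+|T||\bk|)^a,\label{upcos}\\
|\cM(\bk)^{-1/2}\sin(T\cM(\bk)^{1/2})-S(\bk)^{-1/2}\sin(TS(\bk)^{1/2})|\le C(1+|T||\bk|)^a,\label{upsin}\\
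|e^{-iT\cM(\bk)}-e^{-iTS(\bk)}|\le C|\bk|(1+|T||\bk|^2)^a.\label{upexp}
\end{gather}
\end{proposition}

\begin{proof}
Let $\bk=t\bth$, $t>0$. Apply Lemma~\ref{Lfun} to $M(t,\bth)$ and $S(\bth)$ on $[c_0,C_0]$. Take $\phi(\lambda)=\cos(Tt\lambda^{1/2})$ and $\phi(\lambda)=t^{-1}\lambda^{-1/2}\sin(Tt\lambda^{1/2})$ with $\eta=(1+|T|t)^{-1}$. Then take $\phi(\lambda)=e^{-iTt^2\lambda}$ with $\eta=(1+|T|t^2)^{-1}$.
\end{proof}

\section{Rationality of the exponent and sharpness of the approximation}

\subsection{Auxiliary facts}
We use two results of real algebraic geometry.

(I) Let $\varphi(\eta)$ be the finite maximum of a semialgebraic function over a set that depends semialgebraically on $\eta\in(0,1]$. Then either $\varphi(\eta)=0$ for small $\eta$, or $\varphi(\eta)=c\eta^{-a}(1+o(1))$ as $\eta\to0$, with $c\ne0$ and rational $a$. See \cite[Appendix A.2]{H}.

(II) (\L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR}.) Let $u,v$ be continuous semialgebraic functions on a compact semialgebraic set, and let $u=0$ wherever $v=0$. Then $|u|\le C|v|^\kappa$ for some $\kappa>0$.

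The following lemma is the Bautin ideal argument; cf.\ \cite{Y}.

\begin{lemma}\label{LB}
Let $Y\subset\CC^{d+1}$ be compact, and let $F(t,y)=\sum_{j\ge0}t^jF_j(y)$ be holomorphic near $\{0\}\times Y$. Then there are $J$ and $C$ such that, for $y\in Y$ and all sufficiently small complex $t$,
\[
|F(t,y)-F_0(y)|\le C\sum_{j=1}^J|t|^j|F_j(y)|.
\]
\end{lemma}

\begin{proof}
By compactness it suffices to work near a point $(0,y_0)$. The ring of holomorphic germs at this point is local and Noetherian. So the ideal $\mathfrak I$ generated by all $F_j$, $j\ge1$, is generated by some $F_1,\dots,F_J$. The germ $G=t^{-J}\sum_{j>J}t^jF_j$ belongs to $\mathfrak I+(t^l)$ for every $l$. By Krull's intersection theorem, $G\in\mathfrak I$. Thus $|G|\le C\sum_{j=1}^J|F_j|$ near $(0,y_0)$, which gives the claim.
\end{proof}

\subsection{The main theorem on symbols}
Put $R(t,\bth,\zeta)=(M(t,\bth)-\zeta)^{-1}$ and
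\[
Y_\eta=\{(\bth,\zeta)\in\Sph\times\CC:\ |\zeta|\le C_0+2,\ \dist(\zeta,\spec S(\bth))\ge\eta\},\qquad0<\eta\le1.
\]

\begin{theorem}\label{Tabs}
$1^\circ$. The exponent $\alpha$ of any symbol is rational and admissible. Moreover, there is $c_1>0$ such that, for $0<\eta\le1$, $(\bth,\zeta)\in Y_\eta$, and complex $|t|\le c_1\eta^\alpha$, the resolvent exists and
\begin{equation}\label{res}
\eta|R(t,\bth,\zeta)-R(0,\bth,\zeta)|\le C|t|\eta^{-\alpha}.
\end{equation}

$2^\circ$. If $\alpha>0$, there are $c,T_0>0$ such that for every $T\ge T_0$
\begin{equation}\label{low}
\sup_{\bk\in\R^d,\ |\bk|<T^{-\alpha/(1+\alpha)}}|\cos(T\cM(\bk)^{1/2})-\cos(TS(\bk)^{1/2})|>c .
\end{equation}
\end{theorem}

\begin{proof}
We define a rational number $\beta$, prove all the statements with $\beta$ in place of $\alpha$, and conclude that $\beta=\alpha$.

\emph{Step 1. Definition of $\beta$ and the upper bound.}
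Write $R=\Xi/\Delta$, where
\[
\Delta=\det(M(t,\bth)-\zeta)=\sum_jt^j\Delta_j(\bth,\zeta),\qquad\Xi=\operatorname{adj}(M(t,\bth)-\zeta)=\sum_jt^j\Xi_j(\bth,\zeta).
\]
The coefficients $\Delta_j,\Xi_j$ are polynomials. Apply Lemma~\ref{LB} to $\Delta$ and to the entries of $\Xi$ on $\Sph\times\{|\zeta|\le C_0+2\}$, and let $J$ serve for all of them. Put
\[
\varphi_j(\eta)=\max_{Y_\eta}\frac{|\Delta_j|+\eta|\Xi_j|}{|\Delta_0|},\qquad j=1,\dots,J.
\]
By (I), either $\varphi_j(\eta)\asymp\eta^{-\alpha_j}$ for small $\eta$ with rational $\alpha_j$, or $\varphi_j$ vanishes for small $\eta$. In the latter case put $\alpha_j=0$. Let
\begin{equation}\label{beta}
\beta=\max\{0,\alpha_1,\alpha_2/2,\dots,\alpha_J/J\}.
\end{equation}
Then $\varphi_j(\eta)\le C\eta^{-\beta j}$ on $(0,1]$. If $c_1<\min\{1,t^0\}$ is small enough, Lemma~\ref{LB} gives
\begin{equation}\label{det}
\Bigl|\frac{\Delta}{\Delta_0}-1\Bigr|+\eta\frac{|\Xi-\Xi_0|}{|\Delta_0|}\le C|t|\eta^{-\beta}\le\frac12,\qquad(\bth,\zeta)\in Y_\eta,\quad|t|\le c_1\eta^\beta .
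\end{equation}
Since $R-R|_{t=0}=(\Xi-\Xi_0)/\Delta+(\Delta_0/\Delta-1)R|_{t=0}$, we obtain \eqref{res} with $\beta$ in place of $\alpha$. For real $t$ and $|\zeta|>C_0+2$ the difference of the resolvents is $O(|t|)$. For $|t|>c_1\eta^\beta$ we use $\rho_\eta\le2$. So $\beta$ is admissible and $\alpha\le\beta$. If $\beta=0$, the proof is complete.

\emph{Step 2. A limiting family.}
Let $\beta>0$, and suppose that \eqref{low} fails with $\beta$ in place of $\alpha$. Then the supremum in it tends to zero along a sequence $T_m\to\infty$. Put
\[
\eta_m=T_m^{-1/(1+\beta)},\qquad t_m=\eta_m^\beta,\qquad\text{so that}\quad T_mt_m=\eta_m^{-1}.
\]
Fix $j$ with $\alpha_j=\beta j$, and let the maximum $\varphi_j(\eta_m)$ be attained at $(\bth_m,\zeta_m)$. Write $B_m(z)=M(zt_m,\bth_m)$. Our assumption implies that
\begin{equation}\label{ass}
\cos(z\eta_m^{-1}B_m(z)^{1/2})-\cos(z\eta_m^{-1}B_m(0)^{1/2})\to0\quad\text{uniformly in }z\in[0,c_1].
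\end{equation}

Pass to a subsequence along which the ordered eigenvalues of $B_m(0)$ converge, and each gap between consecutive eigenvalues, divided by $\eta_m$, has a limit in $[0,\infty]$. The gaps with infinite limit split the spectrum into clusters. Let $x_{r,m}$ be the least point of the $r$th cluster. Then $x_{r,m}\to x_r\ge c_0$, the cluster lies within $C_1\eta_m$ of $x_{r,m}$, and $|x_{r,m}-x_{r',m}|/\eta_m\to\infty$ for $r\ne r'$.

For large $m$, the circles $|\zeta-x_{r,m}|=(C_1+1)\eta_m$ are at distance at least $\eta_m$ from $\spec B_m(0)$. By Step 1, on these circles the resolvent of $B_m(z)$ is $O(\eta_m^{-1})$ for all complex $|z|\le c_1$. Let $P_{r,m}(z)$ be the corresponding Riesz projections, and let
\[
h_{r,m}(z)=\eta_m^{-1}(B_m(z)-x_{r,m})P_{r,m}(z).
\]
These functions are holomorphic and uniformly bounded in $|z|<c_1$. The ranks of the projections do not depend on $z$, so $\sum_rP_{r,m}(z)=\one_n$ and
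\begin{equation}\label{Bm}
B_m(z)=\sum_r\bigl(x_{r,m}P_{r,m}(z)+\eta_mh_{r,m}(z)\bigr).
\end{equation}
By Montel's theorem we may assume that $P_{r,m}\to P_r$ and $h_{r,m}\to h_r$ locally uniformly. For real $z$, $P_r(z)$ is an orthogonal projection, and $h_r(z)=P_r(z)h_r(z)P_r(z)$ is Hermitian.

\emph{Step 3. The limiting family is constant.}
Put $\omega_{r,m}=\sqrt{x_{r,m}}/\eta_m$. For bounded $w$ we have $\eta_m^{-1}\sqrt{x_{r,m}+\eta_mw}=\omega_{r,m}+w/(2\sqrt{x_r})+o(1)$. Therefore, uniformly on $[0,c_1/2]$, the difference in \eqref{ass} equals
\[
\frac12\sum_{r,\pm}e^{\pm iz\omega_{r,m}}D_r^\pm(z)+o(1),\qquad D_r^\pm(z)=e^{\pm izh_r(z)/(2\sqrt{x_r})}P_r(z)-e^{\pm izh_r(0)/(2\sqrt{x_r})}P_r(0).
\]
The distances between the frequencies $\pm\omega_{r,m}$ tend to infinity. Multiply by $e^{-iz\omega_{r,m}}$ and integrate over an arbitrary subinterval. The Riemann--Lebesgue lemma and \eqref{ass} show that $D_r^+=0$. Comparing the ranges of the two terms of $D^+_r$, we get $P_r(z)=P_r(0)$. Taking logarithms, we get $h_r(z)=h_r(0)$ for small $z>0$.

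Fix such a $z$. The matrices $\sum_rP_{r,m}(z)P_{r,m}(0)$ tend to $\one_n$ and intertwine the two systems of projections. Hence the unitary factors $W_m$ of their polar decompositions satisfy $W_m\to\one_n$ and $W_m^*P_{r,m}(z)W_m=P_{r,m}(0)$. By \eqref{Bm},
\[
W_m^*B_m(z)W_m=B_m(0)+o(\eta_m).
\]
Since $\dist(\zeta_m,\spec B_m(0))\ge\eta_m$, it follows that, at the point $(zt_m,\bth_m,\zeta_m)$, we have $\Delta/\Delta_0\to1$ and $\eta_m(R-R|_{t=0})\to0$. Thus the functions
\[
z\mapsto\Delta/\Delta_0-1,\qquad z\mapsto\eta_m(\Xi-\Xi_0)/\Delta_0
\]
tend to zero on a real interval. By \eqref{det}, they are uniformly bounded in $|z|<c_1$. By Vitali's theorem their $j$th Taylor coefficients tend to zero, that is, $t_m^j\varphi_j(\eta_m)\to0$. But $t_m^j\varphi_j(\eta_m)=\eta_m^{\alpha_j}\varphi_j(\eta_m)\asymp1$. This contradiction proves \eqref{low} for $\beta$.

Finally, if some $a<\beta$ were admissible, then by \eqref{upcos} the supremum in \eqref{low} (for $\beta$) would be $O(T^{(a-\beta)/(1+\beta)})$. This is impossible, so $\alpha=\beta$.
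\end{proof}

\section{Calculation of the exponent}

\subsection{A criterion}
\begin{theorem}\label{Tj}
Let $j\ge1$, $M_1=\dots=M_{j-1}=0$, and $1/(j+1)\le a\le1/j$. Then $\alpha\le a$ if and only if there is $C$ such that
\begin{equation}\label{Cj}
|\langle M_j(\bth)\omega,\omega'\rangle|\le C|\gamma-\gamma'|^{1-ja}
\end{equation}
for all $\bth\in\Sph$ and all unit vectors $\omega,\omega'$ with $S(\bth)\omega=\gamma\omega$, $S(\bth)\omega'=\gamma'\omega'$.
\end{theorem}

For $j=1$ there is no restriction on the symbol. Clearly, it suffices to check \eqref{Cj} in one orthonormal eigenbasis for each $\bth$.

\begin{proof}
Let $\alpha\le a$. Put $\zeta=\gamma+i\eta$ and $R_0=(S(\bth)-\zeta)^{-1}$. The coefficient of $t^j$ in $R$ is $-R_0M_jR_0$. By \eqref{res} and Cauchy's inequality, $\eta|R_0M_jR_0|\le C\eta^{-ja}$. Hence
\[
|\langle M_j\omega,\omega'\rangle|\le C\eta^{-ja}(|\gamma-\gamma'|+\eta).
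\]
Take $\eta=|\gamma-\gamma'|/C_0$ if $\gamma\ne\gamma'$, and let $\eta\to0$ otherwise. This gives \eqref{Cj}.

Conversely, assume \eqref{Cj}. Let $\operatorname{Im}\zeta=\eta$, and let $B=(R_0^*R_0)^{1/4}$, where $R_0=(S(\bth)-\zeta)^{-1}$. Then $|B|^2\le\eta^{-1}$, and $U=B(S-\zeta)B$ is unitary. Consider an entry of $BM_jB$ in the eigenbasis. Let $\delta\ge\delta'\ge\eta$ be the distances from $\zeta$ to the two eigenvalues involved. Since $|\gamma-\gamma'|\le2\delta$ and $ja\ge1/2$, this entry is at most $C\delta^{1/2-ja}(\delta')^{-1/2}\le C\eta^{-ja}$. Put $\vartheta=|t|\eta^{-a}$. As $(j+1)a\ge1$, for $\vartheta\le1$ we obtain
\[
|B(M-S)B|\le C(|t|^j\eta^{-ja}+|t|^{j+1}\eta^{-1})\le C\vartheta .
\]
Now $R=B(U+B(M-S)B)^{-1}B$, so $\eta|R-R_0|\le C\vartheta$ for small $\vartheta$. For the remaining $\vartheta$ we use $\rho_\eta\le2$. Thus $a$ is admissible.
\end{proof}

\begin{corollary}\label{Cor}
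$1^\circ$. We have $\alpha<1$ if and only if $N_0\equiv0$.

$2^\circ$. If $n=d=2$ and $N_0\equiv0$, then $\alpha\le1/2$.

$3^\circ$. If $n=1$, then $\alpha=1/j$, where $j\ge1$ is the least index with $M_j\not\equiv0$. If there is no such index, then $\alpha=0$.

$4^\circ$. If $d=1$, then $\alpha=0$ or $\alpha=1/j$ with $j\in\mathbb N$.
\end{corollary}

\begin{proof}
$1^\circ$. If $\alpha<1$, then \eqref{Cj} with $j=1$ and $\gamma=\gamma'$ gives $N_0\equiv0$. Conversely, let $N_0\equiv0$. The tuples $(\bth,\gamma,\gamma',\omega,\omega')$ of Theorem~\ref{Tj} form a compact semialgebraic set. On it, $|\langle N\omega,\omega'\rangle|$ vanishes wherever $\gamma-\gamma'$ does. By (II), inequality \eqref{Cj} holds with $j=1$ and some $a<1$.

$2^\circ$. The gap $\delta(\bth)$ between the eigenvalues of $S(\bth)$ is twice the norm of the traceless part of $S(\bth)$. At every zero of $\delta$ we have $N=N_0=0$. This settles the case $\delta\equiv0$. Otherwise, $\delta$ dominates the modulus of a nonzero real binary quadratic form, whose zeros on the circle are at most double. So the zero set $Z$ of $\delta$ is finite. If $Z\ne\varnothing$, then $|N(\bth)|\le C\dist(\bth,Z)\le C\delta(\bth)^{1/2}$. If $Z=\varnothing$, the inequality $|N|\le C\delta^{1/2}$ is trivial. The diagonal entries of $N$ in an eigenbasis vanish, so \eqref{Cj} holds with $j=1$, $a=1/2$.

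$3^\circ$. If $M_j\not\equiv0$, then \eqref{Cj} holds for $a=1/j$ and fails for $a<1/j$.

$4^\circ$. By Rellich's theorem \cite[Chapter II, \S6]{Ka}, $\cM(k)$ is diagonalized by a real-analytic unitary matrix. Now apply $3^\circ$.
\end{proof}

\subsection{Symbols with a prescribed exponent}
\begin{proposition}\label{Pex}
Let $d\ge2$, and let $a\in(0,1]$ be rational. There are $n\ge2$ and $j\ge1$ with the following property. For any $\delta_0>0$ there is a polynomial symbol $\cP=S+M_j$ with $|S(\bth)-\one_n|\le\delta_0$ such that every symbol $\cM=\cP+O(|\bk|^{j+3})$ has exponent $a$.
\end{proposition}

\begin{proof}
Choose $j$ so that $1/(j+1)<a\le1/j$. Write $1-ja=p/q$ with integers $0\le p<q$, $q\ge2$. Define symmetric $(q\times q)$-matrices by
\[
(H_0)_{il}=\delta_{i+l,q+2},\qquad(H_1)_{il}=\delta_{i+l,q+1},\qquad H(x)=H_0-xH_1 .
\]
Then $\det H(x)=\pm x^q$, and $H(x)v(x)=-x^qe_1$ for $v(x)=(1,x,\dots,x^{q-1})^T$. The matrix $H_0$ has the simple eigenvalue $0$, and its other eigenvalues are $\pm1$. So, for small $x$, $H(x)$ has exactly one small eigenvalue $\mu(x)$, and $|\mu(x)|\asymp|x|^q$. Its unit eigenvector is $v(x)/|v(x)|+O(|x|^q)$, whose $(p+1)$th coordinate has modulus $\asymp|x|^p$. Apart from this eigenvalue near $x=0$, the spectrum of $H(x)$ is separated from zero for $|x|\le1/2$. Consequently, all eigenvalues $\mu$ and unit eigenvectors $\omega$ of $H(x)$, $|x|\le1/2$, satisfy
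\begin{equation}\label{pq}
|\omega_{p+1}|\le C|\mu|^{p/q},
\end{equation}
and no exponent larger than $p/q$ is possible as $x\to0$.

Let $n=q+1$ and, with a small $\delta>0$,
\[
S(\bk)=|\bk|^2\one_n+\delta\begin{pmatrix}|\bk|^2H_0-k_1k_2H_1&0\\0&0\end{pmatrix},\qquad M_j(\bk)=k_1^{j+2}(e_{p+1}e_n^*+e_ne_{p+1}^*).
\]
An eigenbasis of $S(\bth)$ consists of $e_n$ and the eigenvectors $\omega$ of $H(\theta_1\theta_2)$. In this basis the only nonzero entries of $M_j(\bth)$ link $\omega$ with $e_n$. They have modulus $|\theta_1|^{j+2}|\omega_{p+1}|$, and the corresponding gap is $\delta|\mu|$. By \eqref{pq}, condition \eqref{Cj} holds for $a$. Letting $\bth\to(1,0,\dots,0)$ with $\theta_2\ne0$, we see that it fails for every smaller number. Theorem~\ref{Tj} gives $\alpha=a$.
\end{proof}

\begin{example}\label{Ex74}
Let $n=2$, $d=3$, let $\delta>0$ be small, and let
\[
S(\bk)=|\bk|^2\one_2+\delta\bigl((k_1k_3-k_2^2)\Sigma_3+k_1^2\Sigma_1\bigr),\qquad N(\bk)=k_2|\bk|^2\Sigma_2 .
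\]
In a real eigenbasis, $N(\bth)$ has zero diagonal, and its other entries have modulus $|\theta_2|$. The gap $2\delta((\theta_1\theta_3-\theta_2^2)^2+\theta_1^4)^{1/2}$ is at least $c\theta_2^4$. It is of this order on the curve $\theta_1\theta_3=\theta_2^2$ near $(0,0,1)$. Hence $\alpha=3/4$.
\end{example}

\section*{Chapter 2. Periodic differential operators in $L_2(\R^d;\CC^n)$}

\section{The reduced symbol of the operator $\cA$}\label{s4}

\subsection{The effective characteristics}
The operator \eqref{A} is defined by its quadratic form on $\{u:fu\in H^1\}$. Let $\Omega$ be a cell of $\Gamma$, and let $\widetilde\Omega$ be the Brillouin zone. Put $Q=(ff^*)^{-1}$ and $f_0=(\overline Q)^{-1/2}$. Let $\Lambda$ be the periodic solution of the problem
\[
b(\bD)^*\widetilde g=0,\qquad\widetilde g:=g(b(\bD)\Lambda+\one_m),\qquad\overline{Q\Lambda}=0 .
\]
The effective matrix $g^0$ is the mean value of $\widetilde g$. Let $L(\bk)$ be the mean value of $\Lambda^*b(\bk)^*\widetilde g+\widetilde g^*b(\bk)\Lambda$. We put
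\begin{equation}\label{SN}
S(\bk)=f_0b(\bk)^*g^0b(\bk)f_0,\qquad N(\bk)=f_0b(\bk)^*L(\bk)b(\bk)f_0 .
\end{equation}
In the notation of \cite{DSu1}, these are $f_0\widehat S(\bk)f_0$ and $f_0\widehat N_Q(\bk)f_0$. Define isometries $\jmath,V_0:\CC^n\to L_2(\Omega;\CC^n)$ by
\[
\jmath\,\xi=|\Omega|^{-1/2}\xi,\qquad V_0=f^{-1}\jmath f_0 .
\]
Then $\widehat P=\jmath\jmath^*$ is the projection onto the constants.

\subsection{The direct integral}
We need the following facts from \cite{BSu1,BSu2,BSu3}; they are collected in \cite[Sections 1, 5, 7, 10]{DSu1}. The Gelfand transformation turns $\cA$ into the direct integral over $\widetilde\Omega$ of the operators
\[
\cA(\bk)=f^*b(\bD+\bk)^*gb(\bD+\bk)f
\]
in $L_2(\Omega;\CC^n)$ with periodic boundary conditions. We have $\cA(\bk)\ge c|\bk|^2$ and $\operatorname{Ker}\cA(0)=\operatorname{Ran}V_0$. There are $\delta,t^0>0$ such that, for $|\bk|\le t^0$, the spectrum of $\cA(\bk)$ consists of $n$ eigenvalues in $[0,\delta]$ and a subset of $[3\delta,\infty)$. The spectral projection $F(\bk)$ for $[0,\delta]$ satisfies
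\begin{equation}\label{thr}
F(\bk)=V_0V_0^*+O(|\bk|),\qquad V_0^*\cA(\bk)F(\bk)V_0=S(\bk)+N(\bk)+O(|\bk|^4).
\end{equation}
For $\cA^0(\bk)$ the corresponding projection is $\widehat P$, and $\cA^0(\bk)\jmath=\jmath S(\bk)$. The form of $\cA(\bk)$ is a polynomial in $\bk$, so $F(\bk)$ and $\cA(\bk)F(\bk)$ extend holomorphically to a neighborhood of $0\in\CC^d$; see \cite[Chapter VII]{Ka}.

\subsection{The reduced symbol and the critical exponent}
Let $V(\bk)$ be a real-analytic family of isometries of $\CC^n$ onto $\operatorname{Ran}F(\bk)$, defined near $0$. We call $\cM(\bk)=V(\bk)^*\cA(\bk)V(\bk)$ a \emph{reduced symbol} of $\cA$. Any two reduced symbols are conjugate by a real-analytic unitary matrix, so they have the same exponent. The standard choice is
\[
V(\bk)=F(\bk)V_0\bigl(V_0^*F(\bk)V_0\bigr)^{-1/2}=V_0+O(|\bk|).
\]
Since $\one_n-V_0^*FV_0=V_0^*(F-V_0V_0^*)^2V_0=O(|\bk|^2)$, this choice gives $\cM=S+N+O(|\bk|^4)$ by \eqref{thr}. So the notation \eqref{SN} agrees with that of Chapter~1. We use this choice unless stated otherwise, decreasing $t^0$ if necessary.

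\begin{definition}
The \emph{critical exponent} of $\cA$ is $\sigma(\cA)=1+\alpha(\cM)$.
\end{definition}

By Theorem~\ref{Tabs}, $\sigma(\cA)$ is a rational number in $[1,2]$.

\begin{lemma}\label{Lred}
Let $0<|\bk|\le t^0$. For any bounded Borel function $\phi$,
\begin{equation}\label{red1}
\bigl(f\phi(\cA(\bk))f^{-1}-f_0\phi(\cA^0(\bk))f_0^{-1}\bigr)\widehat P=\jmath f_0\bigl(\phi(\cM(\bk))-\phi(S(\bk))\bigr)f_0^{-1}\jmath^*+O(|\bk|\sup|\phi|).
\end{equation}
If $|\phi(\lambda)|\le\lambda^{-1/2}$, then, uniformly in $\phi$,
\begin{equation}\label{red2}
f\phi(\cA(\bk))f^*-f_0\phi(\cA^0(\bk))f_0=\jmath f_0\bigl(\phi(\cM(\bk))-\phi(S(\bk))\bigr)f_0\jmath^*+O(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\phi(\cA(\bk))V(\bk)=V(\bk)\phi(\cM(\bk))$, $V(\bk)=V_0+O(|\bk|)$, $f^{-1}\jmath=V_0f_0^{-1}$, and $fV_0=\jmath f_0$. This gives \eqref{red1}. In the second case $\phi(\cA(\bk))(I-F(\bk))=O(1)$ and $\phi(\cM(\bk))=O(|\bk|^{-1})$. Hence $\phi(\cA(\bk))=V_0\phi(\cM(\bk))V_0^*+O(1)$. Similarly, $\phi(\cA^0(\bk))=\jmath\phi(S(\bk))\jmath^*+O(1)$, and \eqref{red2} follows.
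\end{proof}

\section{Operators with a prescribed reduced symbol}

\subsection{The realization theorem}
In this section $\Gamma=\Z^d$, $\Omega=(-1/2,1/2)^d$, and $b(\bD)u=\bD u$ is the full gradient of a $\CC^n$-valued function, so that $m=nd$. For $J\ge2$, let $\mathfrak P$ be the real space of Hermitian $(n\times n)$-matrix polynomials in $\bk\in\R^d$ having terms of degrees $2,\dots,J$ only. We write $[\cM]$ for the Taylor polynomial of $\cM$ of degree $J$.

\begin{theorem}\label{Treal}
Let $d,n\ge2$. There is $\delta_0=\delta_0(d,n)>0$ with the following property. Let $J\ge2$, and let the quadratic part $S$ of $\cP\in\mathfrak P$ satisfy $|S(\bth)-\one_n|\le\delta_0$ on $\Sph$. Then there is a periodic matrix $g>0$, $g^{\pm1}\in L_\infty$, such that $\bD^*g(\bx)\bD$ has a reduced symbol $\cM$ with $[\cM]=\cP$.
\end{theorem}

The proof occupies the rest of the section.

\subsection{The discrete model}
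Let $0\ne\bp\in\Z^d$, $a_1,a_{-1}\in\CC^n$, and $a_0=-a_1-a_{-1}$. Define the Hermitian matrix $\cE(\bk)$ by
\[
\langle\cE(\bk)U,U\rangle=\Bigl|\sum_{\nu=-1}^1e^{i\nu\langle\bk,\bp\rangle}\langle U,a_\nu\rangle\Bigr|^2,\qquad U\in\CC^n .
\]
We call such functions \emph{elementary}. Clearly, $[\cE]\in\mathfrak P$. If $a_1$ and $a_{-1}$ are linearly independent, the triples $(\langle W,a_\nu\rangle)_\nu$, $W\in\CC^n$, fill the plane of triples with zero sum. In this case
\begin{equation}\label{star}
\langle\cE(\bk)U,U\rangle=3\min_{W\in\CC^n}\sum_{\nu=-1}^1\bigl|\langle W-e^{i\nu\langle\bk,\bp\rangle}U,a_\nu\rangle\bigr|^2 .
\end{equation}
This is the energy of three springs that join a massless node to the lattice points $-\bp,0,\bp$.

\begin{lemma}\label{Lcone}
For a suitable $\delta_0(d,n)$ and any $\cP$ as in Theorem~\ref{Treal}, there are finitely many elementary functions $\cE_r$, with data $\bp_r,a_{r,\nu}$, such that the $[\cE_r]$ span $\mathfrak P$ and $\cP=\sum_rc_r^0[\cE_r]$ with all $c_r^0>0$. The vectors $a_{r,\nu}$ can be taken pairwise linearly independent.
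\end{lemma}

\begin{proof}
Write $x=\langle\bk,\bp\rangle$. For each $j$, the polynomials $x^jaa^*$, $\bp\in\Z^d$, $a\in\CC^n$, span the homogeneous Hermitian polynomials of degree $j$. Let $\mathfrak C_2$ be the convex cone generated by the $x^2aa^*$. A linear functional that is nonnegative on $\mathfrak C_2$ is nonnegative on $x^2aa^*$ for all real $\bp$. Up to a positive factor, any nonzero $x^2aa^*$ is a term in a decomposition of $|\bk|^2\one_n$ into such polynomials. So, if the functional is nonpositive at $|\bk|^2\one_n$, it is zero. Thus $|\bk|^2\one_n$ is interior to $\mathfrak C_2$, and we choose $\delta_0$ so that $S$ is interior as well.

We claim that $\cP$ is interior to the convex cone generated by all the $[\cE]$. Otherwise there is a linear functional $\ell\ne0$ on $\mathfrak P$ with $\ell([\cE])\ge0$ for all $\cE$ and $\ell(\cP)\le0$. Let $j$ be the highest degree on which $\ell$ is nonzero. Replace $\bp$ by $l\bp$ and let $l\to\infty$. We see that $\ell$ is nonnegative on the term of degree $j$ of every $\cE$. Taking $a_1=a$ and $a_{-1}$ proportional to $a$, we get
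\[
\cE=(2-2\cos x)\,|1-ze^{-ix}|^2\,aa^*,\qquad z\in\CC .
\]
For $z=0$, $z=1$, and $z=\pm i$ the scalar factor equals, respectively,
\[
2-2\cos x,\qquad6-8\cos x+2\cos2x,\qquad4-4\cos x\mp(4\sin x-2\sin2x).
\]
For even $j\ge4$, the coefficients of $x^j$ in the first two functions have opposite signs. For odd $j\ge3$, the same holds for the last two. So $j\ge3$ would give $\ell(x^jaa^*)=0$ for all $\bp,a$, contrary to the choice of $j$. Hence $j=2$. Then $\ell\ge0$ on $\mathfrak C_2$ and $\ell(S)\le0$, which is impossible because $S$ is interior. The claim is proved.

It follows that $\cP$ is interior to the cone generated by finitely many $[\cE_r]$. This gives the spanning property and a representation with positive coefficients. Both persist under small perturbations of the vectors $a_{r,\pm1}$. Since $n\ge2$, a generic perturbation makes all the $a_{r,\nu}$ pairwise independent.
\end{proof}

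For $\mathbf c=(c_r)$ we put $\cM_{\mathbf c}=\sum_rc_r\cE_r$. Below, $\mathbf c$ ranges over a compact neighborhood of $\mathbf c^0=(c^0_r)$ in which all $c_r>0$.

\subsection{The geometry}
We label the springs by $e=(r,\nu)$. Choose generic points $\bw_r\in\R^d$. Since $d\ge2$, the segment $[\nu\bp_r,\bw_r]$ contains no lattice translate of $0$ or of any $\bw_{r'}$, except for its ends. Let $K=[-\varrho,\varrho]^d$. The lattice translates of $K$ and of the cubes $K+\bw_r$ will be called \emph{nodes}. For small $\varrho$, the nodes are disjoint and each segment meets only its two end nodes.

Move the ends of the segments slightly, and independently, into general position. Then no segment is parallel to a nonzero lattice vector, and no point of the torus $\R^d/\Z^d$ lies on three segments. Thicken the segments to thin closed circular cylinders $\mathcal T_e$. We obtain the following properties.

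(a) The bases of $\mathcal T_e$ lie in the interiors of $K+\nu\bp_r$ and $K+\bw_r$, and $\mathcal T_e$ meets no other node.

(b) Each $\mathcal T_e$ embeds in the torus, and no point of the torus lies in three cylinders.

In $\mathcal T_e$, let $s$ be the axial coordinate and $y$ the transversal one. The fiber $y=\mathrm{const}$ leaves the first node at $s=s_-(y)$ and enters the second at $s=s_+(y)$. The nodes are convex and the fibers begin and end in their interiors. So the crossings are uniformly transversal, and $s_\pm$ are Lipschitz. Put $\kappa_e=\int(s_+-s_-)^{-1}dy$.

\subsection{The high contrast operators}
Let $0<h<1$. Let $q_h$ be the $1$-periodic function equal to $1$ on $[-\varrho,\varrho]$ and to $h^2$ on the rest of the period. Put
\[
Q_h(\bx)=|K|^{-1}\prod_lq_h(x_l).
\]
Call $u$ \emph{quasiperiodic} if $e^{-i\langle\bk,\bx\rangle}u$ is periodic. For such $u\in H^1_{\rm loc}$ put $\mathfrak q[u]=\int_\Omega Q_h|u|^2$ and
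\[
\mathfrak a[u]=h\int_\Omega|\nabla u|^2+\frac1h\Bigl(\int_K+\sum_r\int_{K+\bw_r}\Bigr)|\nabla u|^2+\sum_{e=(r,\nu)}\frac{3c_r}{\kappa_e}\int_{\mathcal T_e}|\partial_s\langle u,a_e\rangle|^2 .
\]
Then $\mathfrak a[u]=\int_\Omega\langle g_{h,\mathbf c}\bD u,\bD u\rangle$ with a bounded periodic matrix $g_{h,\mathbf c}\ge h$. Consider the operator
\[
\cA_{h,\mathbf c}=Q_h^{-1/2}\bD^*g_{h,\mathbf c}\bD Q_h^{-1/2},
\]
which belongs to the class \eqref{A}.

\begin{lemma}\label{Llim}
For small $h$, the operators $\cA_{h,\mathbf c}$ have reduced symbols $\cM_{h,\mathbf c}$ such that $[\cM_{h,\mathbf c}]$ is continuous in $\mathbf c$ and tends to $[\cM_{\mathbf c}]$ as $h\to0$, uniformly in $\mathbf c$.
\end{lemma}

\begin{proof}
\emph{Step 1. Uniform analyticity.}
Choose a smooth map $\chi:\R^d\to\R^d$ such that $\chi(\bx)-\bx$ is periodic and, on each node, $\chi$ equals the center of that node. For periodic $v$ put
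\[
\mathfrak a_\bk[v]=\mathfrak a[e^{i\langle\bk,\chi\rangle}v],\qquad\|v\|_h^2=\mathfrak a_0[v]+\mathfrak q[v].
\]
The form $\mathfrak a_\bk$ is a polynomial in $\bk$, and we extend it to complex $\bk$. Poincar\'e's inequality on the torus and along the fibers of $\mathcal T_e$ gives
\begin{equation}\label{poin}
h\|v\|^2_{L_2(\Omega)}+\sum_e\|\langle v,a_e\rangle\|^2_{L_2(\mathcal T_e)}\le C\|v\|_h^2 .
\end{equation}
Here and below, $C$ is independent of $h$ and $\mathbf c$. Since $\nabla\chi=0$ on the nodes, \eqref{poin} implies
\[
|\mathfrak a_\bk[v,v']-\mathfrak a_0[v,v']|\le C|\bk|\|v\|_h\|v'\|_h,\qquad|\bk|\le1 .
\]
So, for complex $|\bk|\le k_0$, with $k_0$ independent of $h$ and $\mathbf c$, the problem $(\mathfrak a_\bk+\mathfrak q)[v,\cdot]=(w,Q_h^{1/2}\,\cdot)$ has a unique solution for every $w\in L_2(\Omega)$, and $\|v\|_h\le2\|w\|$. The operator $G_h(\bk):w\mapsto Q_h^{1/2}v$ is holomorphic and uniformly bounded. For real $\bk$ it is conjugate to $(\cA_{h,\mathbf c}(\bk)+I)^{-1}$ by the unitary multiplier $e^{i\langle\bk,\chi-\bx\rangle}$.

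Let $\iota:\CC^n\to L_2(\Omega)$ take $\xi$ to the function equal to $|K|^{-1/2}\xi$ on $K$ and to zero elsewhere. Then $\iota^*Q_h^{1/2}v$ is the mean of $v$ over $K$. Poincar\'e's inequality in $K$, the bound $Q_h\le Ch^2$ in $\Omega\setminus K$, and \eqref{poin} give $\|(I-\iota\iota^*)Q_h^{1/2}v\|^2\le Ch\|v\|_h^2$. Thus, for real $\bk$,
\begin{equation}\label{Gh}
G_h(\bk)=\iota\,\bigl(\iota^*G_h(\bk)\iota\bigr)\iota^*+O(h^{1/2}).
\end{equation}

\emph{Step 2. The limit for real $\bk$.}
Let $U$ and $W_r$ denote the means of a quasiperiodic function $u$ over $K$ and $K+\bw_r$. The variational principle gives
\begin{equation}\label{var}
\langle\iota^*G_h(\bk)\iota\,\xi,\xi\rangle=\max_u\bigl\{2\operatorname{Re}\langle U,\xi\rangle-\mathfrak a[u]-\mathfrak q[u]\bigr\}.
\end{equation}
We have $\mathfrak q[u]\ge|U|^2$. The Cauchy inequality along the fibers, together with the trace and Poincar\'e inequalities in the nodes, yields
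\[
|\langle W_r-e^{i\nu\langle\bk,\bp_r\rangle}U,a_e\rangle|\le\kappa_e^{-1/2}\|\partial_s\langle u,a_e\rangle\|_{L_2(\mathcal T_e)}+Ch^{1/2}\mathfrak a[u]^{1/2}.
\]
By \eqref{star}, it follows that
\begin{equation}\label{lower}
\langle(\cM_{\mathbf c}(\bk)+\one_n)U,U\rangle\le(1+Ch^{1/2})(\mathfrak a[u]+\mathfrak q[u]).
\end{equation}

Conversely, fix $U$, and let $W_r$ be minimizers in \eqref{star}. Take a smooth quasiperiodic $u_0$ equal to $U$ on $K$ and to $W_r$ on $K+\bw_r$. Let $\phi_e$ be the function on $\mathcal T_e$ that equals $\langle u_0,a_e\rangle$ in the two nodes and is affine in $s$ on $[s_-,s_+]$. The function $\phi_e-\langle u_0,a_e\rangle$ has a Lipschitz quasiperiodic extension $\psi_e$ that vanishes on all nodes. By (b) and the pairwise independence of the $a_e$, there are smooth periodic vector functions $a_e^\sharp$ such that
\[
\langle a_e^\sharp(\bx),a_{e'}\rangle=\delta_{ee'}\quad\text{for }\bx\in\mathcal T_{e'} .
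\]
Indeed, locally there are constant solutions, and we glue them by a partition of unity. The function $u=u_0+\sum_e\psi_ea_e^\sharp$ does not depend on $h$ or $\mathbf c$. It is constant on each node, and $\langle u,a_e\rangle=\phi_e$ on $\mathcal T_e$. Therefore
\begin{equation}\label{upper}
\mathfrak a[u]+\mathfrak q[u]=\langle(\cM_{\mathbf c}(\bk)+\one_n)U,U\rangle+O(h).
\end{equation}
Now let $h\to0$ and let $\mathbf c=\mathbf c(h)\to\mathbf c'$. By \eqref{Gh}--\eqref{upper}, for small real $\bk$,
\begin{equation}\label{Glim}
G_h(\bk)\to\iota(\cM_{\mathbf c'}(\bk)+\one_n)^{-1}\iota^*\quad\text{in the operator norm}.
\end{equation}

\emph{Step 3. The symbols.}
By Step 1 and Vitali's theorem, \eqref{Glim} holds uniformly in a fixed complex ball. We take this ball so small that $|\cM_{\mathbf c}(\bk)|\le1/4$ in it for all $\mathbf c$. Then the Riesz projection $F_h(\bk)$ of $G_h(\bk)$ for the circle $|\zeta-1|=1/2$ tends to $\iota\iota^*$. In particular, it has rank $n$ for small $h$. For real $\bk$ it corresponds to the $n$ lowest eigenvalues of $\cA_{h,\mathbf c}(\bk)$. The isometries $F_h\iota(\iota^*F_h\iota)^{-1/2}$ therefore produce the reduced symbol
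\[
\cM_{h,\mathbf c}=(\iota^*F_h\iota)^{1/2}(\iota^*F_hG_h\iota)^{-1}(\iota^*F_h\iota)^{1/2}-\one_n .
\]
It tends to $\cM_{\mathbf c'}$ uniformly in the ball, so its Taylor coefficients converge. Since $\mathbf c(h)$ was arbitrary, the convergence is uniform in $\mathbf c$. For fixed $h$, $G_h$ is norm continuous in $\mathbf c$, and hence $[\cM_{h,\mathbf c}]$ is continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{Treal}}
By Lemma~\ref{Lcone}, there is an affine map $X\mapsto\mathbf c(X)$ on a small closed ball centered at $0\in\mathfrak P$ such that $\mathbf c(0)=\mathbf c^0$ and $[\cM_{\mathbf c(X)}]=\cP+X$. By Lemma~\ref{Llim}, for small $h$ the continuous map
\[
X\mapsto\cP+X-[\cM_{h,\mathbf c(X)}]
\]
takes this ball into itself. By Brouwer's theorem it has a fixed point, and at this point $[\cM_{h,\mathbf c(X)}]=\cP$.

It remains to remove the density. Make the change of variables
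\[
y_l=(\overline{q_h})^{-1}\int_0^{x_l}q_h,\qquad l=1,\dots,d.
\]
It is bi-Lipschitz, commutes with lattice translations, and has Jacobian $Q_h/\overline{Q_h}$. The corresponding unitary map takes $\cA_{h,\mathbf c}$ to an operator $\bD^*g\bD$ with periodic $g>0$, $g^{\pm1}\in L_\infty$. On the fibers it acts as a fixed unitary map composed with multiplication by $e^{i\langle\bk,\bx-\mathbf y(\bx)\rangle}$, which is analytic in $\bk$. So the two operators have the same reduced symbols. \qed

\section*{Chapter 3. Homogenization problems for hyperbolic equations}

\section{Two-sided estimates for the operator cosine}

\subsection{The main theorem}
\begin{theorem}\label{Tmain}
Let $\cA$ be any operator of the form \eqref{A}, let $\sigma=\sigma(\cA)\in\mathbb Q\cap[1,2]$, and let $E_s$ be given by \eqref{E}. There are positive constants $c,C,T_0$, depending only on $\cA$ and its factorization, such that the following holds for $0\le s\le\sigma$.

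$1^\circ$. For all $\eps>0$ and $\tau\in\R$,
\[
E_s(\eps,\tau)\le C\min\{1,\eps(1+|\tau|)^{\sigma-1}\}^{s/\sigma}.
\]

$2^\circ$. If $\sigma>1$, then for all $\eps>0$ and $|\tau|\ge T_0\eps$,
\[
E_s(\eps,\tau)\ge c\min\{1,\eps|\tau|^{\sigma-1}\}^{s/\sigma}.
\]

$3^\circ$. If $\sigma=1$, then either $E_s\equiv0$, or $E_s(\eps,T_0\eps)\ge c\eps^s$ for $0<\eps\le1$.
\end{theorem}

\begin{proof}
Let $\alpha=\sigma-1$, $T=\tau/\eps$, and
\[
\cJ(T)=f\cos(T\cA^{1/2})f^{-1}-f_0\cos(T(\cA^0)^{1/2})f_0^{-1},\qquad\cR(\eps)=\eps^2(|\bD|^2+\eps^2)^{-1}.
\]
Denote the fibers of these operators by $\cJ(\bk,T)$ and $\cR(\bk,\eps)$. The scaling and Gelfand transformations give, as in \cite[Sections 12, 13]{DSu1},
\begin{equation}\label{fib}
E_s(\eps,\tau)=\|\cJ(T)\cR(\eps)^{s/2}\|=\operatorname*{ess\,sup}_{\bk\in\widetilde\Omega}\|\cJ(\bk,T)\cR(\bk,\eps)^{s/2}\| .
\end{equation}
We have $\|\cJ(\bk,T)\|\le C$. The Fourier series expansion shows that
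\begin{equation}\label{RP}
\cR(\bk,\eps)\widehat P=(1+\eps^{-2}|\bk|^2)^{-1}\widehat P,\qquad\|\cR(\bk,\eps)^{s/2}(I-\widehat P)\|\le C\eps\quad\text{for }s\ge1 .
\end{equation}

$1^\circ$. By Theorem~\ref{Tabs}, $\alpha$ is admissible. So \eqref{upcos} and \eqref{red1} give
\[
\|\cJ(\bk,T)\widehat P\|\le C|\bk|(1+|T||\bk|)^\alpha
\]
for $|\bk|\le t^0$. For $|\bk|>t^0$ this is trivial. Next,
\[
|\bk|(1+|\tau|\eps^{-1}|\bk|)^\alpha(1+\eps^{-2}|\bk|^2)^{-(1+\alpha)/2}\le C\eps(1+|\tau|)^\alpha .
\]
Together with \eqref{fib} and \eqref{RP}, this yields $E_\sigma\le C\eps(1+|\tau|)^\alpha$. It remains to interpolate with the bound $E_0\le C$ and to note that $E_s\le E_0$.

$2^\circ$. Let $|T|\ge T_0$, with $T_0$ large. The matrix in \eqref{low} is continuous in $\bk$. By \eqref{low} and \eqref{red1}, we have $\|\cJ(\bk,T)\widehat P\|\ge c$ on a nonempty open subset of the ball $|\bk|<|T|^{-\alpha/\sigma}$. Since $\eps^{-1}|T|^{-\alpha/\sigma}=(\eps|\tau|^\alpha)^{-1/\sigma}$, relations \eqref{fib} and \eqref{RP} give
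\[
E_s(\eps,\tau)\ge c\bigl(1+(\eps|\tau|^\alpha)^{-2/\sigma}\bigr)^{-s/2}.
\]
This is the required bound.

$3^\circ$. If $E_s\not\equiv0$, then $\cJ(T_0)\ne0$ for some $T_0>0$. By \eqref{fib}, for $\eps\le1$ and $s\le1$ we have $E_s(\eps,T_0\eps)\ge\eps^s\|\cJ(T_0)(|\bD|^2+1)^{-1/2}\|$.
\end{proof}

\begin{remark}
For $\sigma>1$ and $0<s\le\sigma$, the error at time $\tau=\tau(\eps)$, $|\tau|\ge1$, tends to zero if and only if $\tau=o(\eps^{-1/(\sigma-1)})$. For $\sigma=1$, a lower bound at every time is false in general. Indeed, let $d=n=1$, $\Gamma=\Z$, $b(D)=D$, and $gQ=1$. The variable $\int_0^xQ^\eps$ reduces the equation to the free wave equation. D'Alembert's formula then shows that the error vanishes for $\tau\in\eps\overline Q\,\Z$.
\end{remark}

\subsection{The operator sine and the exponential}
\begin{theorem}\label{Tsin}
For any operator \eqref{A}, $\eps>0$, and $\tau\in\R$, we have
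\begin{gather*}
\bigl\|f^\eps\cA_\eps^{-1/2}\sin(\tau\cA_\eps^{1/2})(f^\eps)^*-f_0(\cA^0)^{-1/2}\sin(\tau(\cA^0)^{1/2})f_0\bigr\|_{H^{\sigma-1}\to L_2}\le C\eps(1+|\tau|)^{\sigma-1},\\
\bigl\|f^\eps e^{-i\tau\cA_\eps}(f^\eps)^{-1}-f_0e^{-i\tau\cA^0}f_0^{-1}\bigr\|_{H^{2\sigma-1}\to L_2}\le C\eps(1+|\tau|)^{\sigma-1}.
\end{gather*}
\end{theorem}

\begin{proof}
As in \eqref{fib}, the first norm is $\eps$ times the essential supremum of the norm of the left side of \eqref{red2} multiplied by $\cR(\bk,\eps)^{\alpha/2}$. Here $\alpha=\sigma-1$ and $\phi(\lambda)=\lambda^{-1/2}\sin(\eps^{-1}\tau\lambda^{1/2})$. For $|\bk|>t^0$ this product is $O(1)$. For $|\bk|\le t^0$ it is $O((1+|\tau|)^\alpha)$ by \eqref{red2}, \eqref{upsin}, and \eqref{RP}.

For the second estimate, repeat the proof of Theorem~\ref{Tmain}($1^\circ$) with $T=\tau/\eps^2$. Use \eqref{upexp} and the inequality $|\bk|(1+|\tau|\eps^{-2}|\bk|^2)^\alpha(1+\eps^{-2}|\bk|^2)^{-\alpha-1/2}\le\eps(1+|\tau|)^\alpha$.
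\end{proof}

\subsection{The Cauchy problem}
Let $\mathbf z_\eps$ be the solution of
\begin{equation}\label{Cauchy}
Q^\eps\partial_\tau^2\mathbf z_\eps=-b(\bD)^*g^\eps b(\bD)\mathbf z_\eps+\mathbf F,\qquad\mathbf z_\eps|_{\tau=0}=\boldsymbol\phi,\quad Q^\eps\partial_\tau\mathbf z_\eps|_{\tau=0}=\boldsymbol\psi .
\end{equation}
Let $\mathbf z_0$ solve the same problem with $\overline Q$ and $g^0$ in place of $Q^\eps$ and $g^\eps$. Apply Duhamel's formula to $(f^\eps)^{-1}\mathbf z_\eps$ and $f_0^{-1}\mathbf z_0$. Theorems~\ref{Tmain} and \ref{Tsin} then give the following.

\begin{corollary}
If the norms on the right are finite, then for $\tau>0$ and $\eps>0$
\[
\|\mathbf z_\eps(\cdot,\tau)-\mathbf z_0(\cdot,\tau)\|_{L_2}\le C\eps(1+\tau)^{\sigma-1}\bigl(\|\boldsymbol\phi\|_{H^\sigma}+\|\boldsymbol\psi\|_{H^{\sigma-1}}+\|\mathbf F\|_{L_1((0,\tau);H^{\sigma-1})}\bigr).
\]
\end{corollary}

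\section{The values of the critical exponent}

\subsection{The range $3/2\le\sigma\le2$}
Theorem~\ref{Tj} with $j=1$ and Corollary~\ref{Cor} translate into the following statement.

\begin{theorem}\label{Tcrit}
Let $S$ and $N$ be given by \eqref{SN}.

$1^\circ$. For $3/2\le s\le2$, we have $\sigma\le s$ if and only if \eqref{crit} holds.

$2^\circ$. We have $\sigma<2$ if and only if $N_0\equiv0$.

$3^\circ$. If $n=d=2$ and $N_0\equiv0$, then $\sigma\le3/2$.
\end{theorem}

Combining $1^\circ$ with Theorem~\ref{Tmain}, we see that estimate \eqref{old32} holds \emph{if and only if}
\[
|\langle N(\bth)\omega,\omega'\rangle|^2\le C|\gamma-\gamma'| .
\]
Under the hypotheses of \cite{DSu1,DSu3}, either the left side vanishes or $|\gamma-\gamma'|\ge c$. So the estimates of those papers for the cosine are special cases of Theorem~\ref{Tmain}.

\subsection{The set of all exponents}
\begin{theorem}\label{Tvalues}
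$1^\circ$. For every $d\ge2$, the critical exponents of the operators \eqref{A} form the set $\mathbb Q\cap[1,2]$. Each of these numbers is the exponent of an operator $\bD^*g(\bx)\bD$ in $L_2(\R^d;\CC^n)$, for some $n$, with a real symmetric nonconstant matrix $g$.

$2^\circ$. For $d=1$, they form the set $\{1\}\cup\{1+1/j:j\in\mathbb N\}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{Tabs} and Corollary~\ref{Cor}($4^\circ$), no other values occur. The value $1$ occurs for constant coefficients, and nonconstant examples are given in Subsection~\ref{ac}.

$1^\circ$. Let $\sigma\in(1,2]$ be rational. Take $\cP$ from Proposition~\ref{Pex} with $a=\sigma-1$, and apply Theorem~\ref{Treal} with $J=j+2$. We obtain an operator $\bD^*g\bD$ with exponent $\sigma$. Write $g=g'+ig''$ with real $g',g''$. Consider the operator on $\CC^{2n}$-valued functions $(u_1,u_2)$ with the real symmetric matrix
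\[
\begin{pmatrix}g'&-g''\\g''&g'\end{pmatrix}.
\]
In the unknowns $(u_1\pm iu_2)/\sqrt2$, it is the direct sum of $\bD^*g\bD$ and the complex conjugate operator. It has the reduced symbol $\cM(\bk)\oplus\cM(-\bk)^T$, so its exponent is also $\sigma$.

$2^\circ$. Fix $j\ge1$. Let $n=m=2$, $\Gamma=\Z$, $b(D)=D$, $f=Q^{-1/2}$, and $g=Q^{-1}$. Then $\cA=(fDf)^2$. A real number $\omega$ is an eigenvalue of $fDf$ at quasimomentum $k$ exactly when the monodromy matrix of $z'=i\omega Q(x)z$ has the eigenvalue $e^{ik}$.

Define words in the letters $\mathsf a^{\pm1},\mathsf b^{\pm1}$ by $w_0=\mathsf b$ and $w_l=\mathsf aw_{l-1}\mathsf a^{-1}w_{l-1}^{-1}$. Let $w_j$ have $L$ letters. Divide the period into $L$ equal intervals and read $w_j$ from right to left. On successive intervals put $Q=\one_2\pm\Sigma_1/2$ for the letter $\mathsf a^{\pm1}$ and $Q=\one_2\pm\Sigma_2/2$ for the letter $\mathsf b^{\pm1}$. The monodromy matrix is $e^{i\omega}w_j$, evaluated at $\mathsf a=e^{i\omega\Sigma_1/(2L)}$, $\mathsf b=e^{i\omega\Sigma_2/(2L)}$. By induction,
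\[
w_j=\one_2+(i\omega/2L)^{j+1}(\operatorname{ad}\Sigma_1)^j\Sigma_2+O(\omega^{j+2}),
\]
and $(\operatorname{ad}\Sigma_1)^j\Sigma_2\ne0$. As $w_j\in SU(2)$, it follows that $k=\omega\pm c\,\omega^{j+1}+O(\omega^{j+2})$ with $c\ne0$. So the two lowest eigenvalues of $\cA(k)$ are $k^2\mp2ck^{j+2}+O(k^{j+3})$. Diagonalizing $\cM(k)$ and using Corollary~\ref{Cor}($3^\circ$), we get $\sigma=1+1/j$.
\end{proof}

\begin{corollary}
For every $d\ge2$ and $s<2$ there is an operator $\bD^*g(\bx)\bD$ with real coefficients such that $N_0\equiv0$, but $E_s(\eps,\tau)/\eps\to\infty$ as $\eps\to0$ for every $\tau\ne0$.
\end{corollary}

\begin{proof}
Take an operator with $\max\{1,s\}<\sigma<2$ and apply Theorems~\ref{Tcrit}($2^\circ$) and \ref{Tmain}($2^\circ$).
\end{proof}

Example~\ref{Ex74} and Theorem~\ref{Treal} give an operator with $n=2$, $d=3$, and $\sigma=7/4$. So Theorem~\ref{Tcrit}($3^\circ$) does not extend to $d=3$.

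\section{Application of the general results: acoustics and elasticity}

\subsection{The acoustics equation}\label{ac}
Let $n=1$, $b(\bD)=\bD$, and $f=Q^{-1/2}$, and let $g$ be real and symmetric. Let $u_{\bth}$ be the real solution of $\operatorname{div}g\nabla u_{\bth}=0$ such that $u_{\bth}-\langle\bth,\bx\rangle$ is periodic. Put $e_{\bth}=\langle g\nabla u_{\bth},\nabla u_{\bth}\rangle$. Then $\overline{e_{\bth}}=\langle g^0\bth,\bth\rangle=S(\bth)\overline Q$. The coefficient of $t^4$ in the first Bloch eigenvalue is known to be nonpositive for $Q=1$ \cite{COV}. The next theorem treats the case of equality as well.

\begin{theorem}
If $e_{\bth}(\bx)=S(\bth)Q(\bx)$ almost everywhere for every $\bth$, then $\sigma=1$. Otherwise, $\sigma=3/2$.
\end{theorem}

\begin{proof}
The reduced symbol is the first Bloch eigenvalue. It is even in $\bk$ because the coefficients are real, so $N=0$. If $e_{\bth}=S(\bth)Q$, then $v=e^{itu_{\bth}}$ is a quasiperiodic solution of $\bD^*g\bD v=t^2S(\bth)Qv$. If this holds for all $\bth$, then $\cM=S$ near zero, and $\sigma=1$.

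Otherwise, fix $\bth$ with $e_{\bth}\ne S(\bth)Q$. For $v=e^{itu_{\bth}}(1+t^2w)$, with $w$ real, smooth, and periodic, we have
\[
\int_\Omega\bigl(\langle g\nabla v,\nabla v\rangle-t^2S(\bth)Q|v|^2\bigr)=t^4\int_\Omega\bigl(2(e_{\bth}-S(\bth)Q)w+\langle g\nabla w,\nabla w\rangle\bigr)+O(t^6).
\]
The last integral is negative for a suitable small $w$. By the variational principle, $M_2(\bth)<0$. Corollary~\ref{Cor}($3^\circ$) gives $\sigma=3/2$.
\end{proof}

The first alternative occurs for $d=1$ when $gQ$ is constant. For $d\ge2$ it occurs for the operator
\[
D_1^2+(D_2-\varphi(x_2)D_1)^2+D_3^2+\dots+D_d^2,
\]
where $\varphi\ne0$ is a smooth real periodic function with zero mean. Indeed, here $u_{\bth}=\langle\bth,\bx\rangle+\theta_1\int_0^{x_2}\varphi$ and $e_{\bth}=1$.

\subsection{The system of plane elasticity}
The system of elasticity theory in the plane, with an arbitrary periodic Hooke tensor and density, has the form \eqref{Cauchy} with $n=d=2$ and $m=3$; see \cite[Section 16]{DSu1}. Theorems~\ref{Tmain} and \ref{Tcrit} give the following alternative. If $N_0(\bth)\ne0$ for some $\bth$, then $\sigma=2$ and $E_s(\eps,\tau)\asymp\min\{1,\eps|\tau|\}^{s/2}$ for $0\le s\le2$, $|\tau|\ge1$, and small $\eps$. If $N_0\equiv0$, then \eqref{old32} holds, whether or not the two sound speeds coincide in some directions.

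\end{document}
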